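\documentclass[12pt,notitlepage]{amsart}
\usepackage{latexsym,amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mh}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\intR}{\int_{-\infty}^{\infty}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Young's theorem that the Eisenstein series on the modular surface equidistributes along the imaginary axis, with all lower-order terms. A Farey dissection and van der Corput's lemmas take the place of the Kuznetsov formula and of subconvexity on $GL_2$. The error term improves from $T^{-1/33+\eps}$ to $T^{-1/16+\eps}$.
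\end{abstract}
\title[Geodesic QUE for Eisenstein series]{The geodesic QUE theorem for Eisenstein series without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Quantum unique ergodicity (QUE), conjectured by Rudnick and Sarnak \cite{RS}, predicts that the mass of a Laplace eigenfunction on a hyperbolic surface spreads out evenly as the eigenvalue grows. On $PSL_2(\mz)\backslash\mh$ it is known for Hecke--Maass cusp forms \cite{Lindenstrauss} \cite{Sound}. Luo and Sarnak \cite{LS} proved it for the Eisenstein series, where the mean value of $|E(z,1/2+iT)|^2$ on a fixed disc is asymptotic to $\frac3\pi\log(1/4+T^2)$. Young asked what remains of these results after restriction to a curve, and proved the following \cite[Theorem 1.2]{Young}.

\begin{mytheo}[Young]\label{thm:main}
For every smooth, compactly supported function $\psi$ on $\mr^+$,
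\begin{equation}
\lim_{T\to\infty}\frac{\pi}{3\log(1/4+T^2)}\int_0^\infty |E(iy,1/2+iT)|^2\psi(y)\frac{dy}{y}=2\int_0^\infty\psi(y)\frac{dy}{y}.
\end{equation}
\end{mytheo}

He deduced this from an asymptotic formula with error term $O(T^{-1/33+\eps})$ \cite[Theorem 6.1]{Young}. The purpose of this paper is to give a simpler proof of both statements. The precise version is Theorem \ref{thm:precise} below, whose error term is $O(T^{-1/16+\eps})$.

The proof in \cite{Young} begins by converting the integral into a fourth moment of the zeta function, essentially
\begin{equation}\label{eq:moment}
\int_{-T}^{T}|\zeta(\tfrac12+iT+it)\zeta(\tfrac12+iT-it)|^2\frac{dt}{\sqrt{T^2-t^2}},
\end{equation}
and by removing the ends of the range with Iwaniec's bound for the fourth moment in short intervals \cite{Iwaniec}. Most of the work comes afterwards. It consists of a shifted divisor problem with large parameter, which is solved with the Kuznetsov formula for both signs and the subconvexity bounds of Jutila and Motohashi \cite{JM}, and of an extension of \cite{HY} that assembles six main terms from the diagonal and off-diagonal contributions.

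Jung and Young \cite{JY} extended the theorem to shrinking test functions. Young \cite{Young2} treated all vertical geodesics, saving a power of $\log T$; that proof uses a sieve for most $t$, but it still quotes the shifted divisor theorem of \cite{Young}. Kovaleva \cite{Kovaleva} evaluated a moment closely related to \eqref{eq:moment}, also by spectral methods. For cusp forms, the analogue of Theorem \ref{thm:main} is proved in \cite{SZ} under the generalized Lindel\"of hypothesis.

We keep Young's opening step and replace the rest by two observations. The first concerns the main term. The function $\psi$ enters \eqref{eq:moment} through a small shift in two of the four zeta factors, and any factor may be conjugated by the functional equation before an approximate functional equation is written down. The usual choice turns $\psi$ into a weight on the product of two summation variables. We make the choice that turns it into a weight on their ratio. Then the off-diagonal terms have no main term, while the diagonal terms add up to $E(iy,1+s)$ and are evaluated by Kronecker's limit formula.

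The second observation is that the off-diagonal terms, which have the shape
\begin{equation}\label{eq:introsum}
\sum_{bc-ad=h}(d/c)^{2iT}F(b/d,cd),\qquad cd\approx T,
\end{equation}
can be bounded in an elementary way. The fractions $a/c$ and $b/d$ are so close that they lie in a common Farey interval. Taking its endpoints as a basis of $\mz^2$ factors the matrix, and makes \eqref{eq:introsum} a bilinear form whose phase is the logarithm of a M\"obius transformation. Cauchy's inequality and van der Corput's lemmas then save a power of $T$.

Several of these ideas have a history. Determinant equations with general coefficients were studied by Duke, Friedlander, and Iwaniec \cite{DFI}. Sums like \eqref{eq:introsum} occur in \cite[Section 1.5]{Young2} for $T-|t|\le T^{1-\delta}$, where they are treated by Poisson summation, and the device of moving all of the oscillation onto one row of the matrix is found there too. Following a Farey dissection by a mean square estimate is the strategy of Bombieri and Iwaniec \cite{BI} and of Jutila \cite{Jutila}; see \cite{FFT} for a dynamical relative. Section \ref{sec:det} is modelled on Jutila's method, with a change of basis in place of Voronoi summation. The mean square estimate itself, Lemma \ref{lem:meansquare}, is in the spirit of Dolgopyat's $L^2$ argument as applied to continued fractions in \cite{BV}.

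The deepest result we quote is Heath-Brown's estimate \eqref{eq:HB} for the ordinary fourth moment of zeta, which rests on Weil's bound. It replaces Iwaniec's stronger theorem and is used only at the ends of the range in \eqref{eq:moment}. Nothing from \cite{Young} is assumed.

\section{Notation and standard results}
Throughout, $T$ is large and $\eps>0$ is arbitrarily small, not necessarily the same at each occurrence. Implied constants may depend on $\psi$ and $\eps$. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$.

\subsection{The zeta function}
Let $\Lambda(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)=\Lambda(1-s)$. From \cite[Chapter V]{Titchmarsh} we take Weyl's bound and the usual estimates on the $1$-line: for $|\tau|\ge 10$,
\begin{equation}\label{eq:Weyl}
\zeta(\sigma+i\tau)\ll|\tau|^{1/6+\eps}\quad(\sigma\ge\tfrac12),\qquad
\frac1{\zeta(1+i\tau)},\ \frac{\zeta'}{\zeta}(1+i\tau)\ll\frac{\log|\tau|}{\log\log|\tau|}.
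\end{equation}
Heath-Brown \cite{HB} proved that $\int_0^X|\zeta(1/2+i\tau)|^4d\tau=XP_4(\log X)+O(X^{7/8+\eps})$ for a polynomial $P_4$. Hence
\begin{equation}\label{eq:HB}
\int_X^{X+Y}|\zeta(\tfrac12+i\tau)|^4d\tau\ll (Y+X^{7/8})X^\eps\qquad(1\le Y\le X).
\end{equation}

\subsection{The Eisenstein series}
The facts in this subsection are classical; see for instance \cite[Chapters 15 and 22]{IK}. For $\re s>1$,
\begin{equation}\label{eq:Edef}
E(iy,s)=y^s+y^{-s}+2\sum_{\substack{k,m\ge1\\ \gcd(k,m)=1}}(k^2y+m^2y^{-1})^{-s}.
\end{equation}
In the strip $1/2\le\re s\le3$ this function grows polynomially, locally uniformly in $y$, and its only pole is at $s=1$. Kronecker's limit formula says that
\begin{equation}\label{eq:Kronecker}
E(iy,1+s)=\frac3\pi\Big(\frac1s+C_0-\log f(y)\Big)+O(s),\qquad f(y)=y\,\eta(iy)^4=f(1/y),
\end{equation}
where $\eta$ is Dedekind's function and $C_0=2\gamma-\log4-2\frac{\zeta'}{\zeta}(2)$. Put
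\begin{equation}
C_T=\log\frac T\pi+C_0+2\re\frac{\zeta'}{\zeta}(1+2iT),\qquad \mu=\frac{\Lambda(1+2iT)}{|\Lambda(1+2iT)|}.
\end{equation}
With $c_0(y)=\mu y^{1/2+iT}+\overline\mu y^{1/2-iT}$ and $\tau_{iT}(n)=\sum_{ab=n}(a/b)^{iT}$, the Fourier expansion is
\begin{equation}\label{eq:Fourier}
\mu E(x+iy,\tfrac12+iT)=c_0(y)+\frac{4\sqrt y}{|\Lambda(1+2iT)|}\sum_{n\ge1}\tau_{iT}(n)K_{iT}(2\pi ny)\cos(2\pi nx).
\end{equation}
At $x=0$, the last term has Mellin transform $\Lambda(\frac12+s+iT)\Lambda(\frac12+s-iT)/|\Lambda(1+2iT)|$ for $\re s>1/2$. Invert this and move the contour to $\re s=0$. The poles at $s=1/2\pm iT$ contribute $c_0(1/y)$, and so
\begin{equation}\label{eq:Hecke}
\mu E(iy,\tfrac12+iT)=c_0(y)+c_0(1/y)+\frac1{2\pi}\intR\cL(t)y^{-it}dt,
\end{equation}
where
\begin{equation}
\cL(t)=\frac{\Lambda(\frac12+iT+it)\Lambda(\frac12+iT-it)}{|\Lambda(1+2iT)|}.
\end{equation}
The function $\cL$ is real and even. For $t\ge0$, Stirling's formula and \eqref{eq:Weyl} give
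\begin{equation}\label{eq:Lbound}
\cL(t)\ll T^{-1/4+\eps}\,\frac{|\zeta(\frac12+iT+it)\zeta(\frac12+iT-it)|}{(1+|T-t|)^{1/4}}\,e^{-\frac\pi2\max(0,\,t-T)}.
\end{equation}

\subsection{Exponential sums and integrals}
Let $\xi$ be smooth and real on an interval $\mathcal I$, and let $D>0$. Van der Corput's lemmas \cite[Lemmas 4.2, 4.4, and Theorem 5.9]{Titchmarsh} state that
\begin{gather}
\label{eq:vdCint}
\int_{\mathcal I}e^{i\xi(u)}du\ll
\begin{cases}
D^{-1}&\text{if $\xi'$ is monotone and $|\xi'|\ge D$},\\
D^{-1/2}&\text{if $|\xi''|\ge D$},
\end{cases}\\
\label{eq:vdCsum}
\sum_{j\in\mathcal I\cap\mz}e^{i\xi(j)}\ll(1+|\mathcal I|)D^{1/2}+D^{-1/2}\qquad\text{if $|\xi''|\asymp D$}.
\end{gather}
We also use Gallagher's inequality \cite[Chapter 1]{Montgomery}. If $\Phi\in C^1(\mathcal I)$, and the points $u_j$ are the centres of disjoint open subintervals of $\mathcal I$ of length $1/D$, then
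\begin{equation}\label{eq:Gallagher}
\sum_j|\Phi(u_j)|^2\le\int_{\mathcal I}\big(D|\Phi|^2+|\Phi\Phi'|\big)du.
\end{equation}

\section{The geodesic QUE theorem}
Write $I=\int_0^\infty|E(iy,1/2+iT)|^2\psi(y)\frac{dy}y$.

\begin{mytheo}\label{thm:precise}
For each fixed smooth, compactly supported $\psi$ on $\mr^+$,
\begin{equation}\label{eq:precise}
I=\int_0^\infty\Big(\frac{12}{\pi}\big(C_T-\log f(y)\big)-2(y+y^{-1})+4\re(\mu^2)\Big)\psi(y)\frac{dy}y+O(T^{-1/16+\eps}).
\end{equation}
\end{mytheo}

Since $C_T\sim\log T$ by \eqref{eq:Weyl}, this implies Theorem \ref{thm:main}. Theorem \ref{thm:precise} follows at once from Propositions \ref{prop:reduction}--\ref{prop:off}. The last of these depends on a bound for \eqref{eq:introsum}, which is proved independently in Section \ref{sec:det}. In Section \ref{sec:compare} we put \eqref{eq:precise} into the form given in \cite{Young}.

Both sides of \eqref{eq:precise} are linear in $\psi$ and are unchanged when $\psi(y)$ is replaced by $\psi(1/y)$. We therefore assume that $\phi(r)=\psi(e^r)$ is real and even. Then $\widehat\phi(\nu)=\int\phi(r)e^{-i\nu r}dr$ is real, even, and rapidly decaying.

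\subsection{Reduction to a fourth moment}
This step follows \cite[Proposition 6.2 and Lemma 6.5]{Young}. For $|t|<T$ we write $t=T\tanh\rho$, so that
\begin{equation}\label{eq:rho}
T-|t|\asymp Te^{-2|\rho|},\qquad\frac{dt}{\sqrt{T^2-t^2}}=\frac{d\rho}{\cosh\rho}.
\end{equation}
Fix a smooth even function $\omega\ge0$, supported on $[-1,1]$, with $\sum_{j\in\mz}\omega(\rho-j)=1$, and let
\[
\kappa(\rho)=\sum_{|j|\le\frac1{16}\log T}\omega(\rho-j).
\]
Then $T-|t|\gg T^{7/8}$ where $\kappa\ne0$, and $T-|t|\ll T^{7/8}$ where $\kappa\ne1$.

\begin{myprop}\label{prop:reduction}
We have
\[
I=J+\int_0^\infty\big(2(y+y^{-1})+4\re(\mu^2)\big)\psi(y)\frac{dy}y+O(T^{-1/16+\eps}),
\]
where
\begin{equation}\label{eq:Jdef}
J=\frac1{4\pi^2}\int_{-T}^T\kappa(\rho)\intR\widehat\phi(\nu)\cL(t)\cL(t+\nu)\,d\nu\,dt.
\end{equation}
\end{myprop}

\begin{proof}
With $y=e^r$, write the right side of \eqref{eq:Hecke} as $U_0(r)+U_1(r)$, where $U_1$ is the integral and
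\[
U_0=2\re\big(y^{iT}(\mu y^{1/2}+\overline\mu y^{-1/2})\big).
\]
Both are real, so $I=\int\phi\,(U_0+U_1)^2dr$. Apart from terms containing $y^{\pm2iT}$, whose contribution is negligible, $U_0^2$ equals $2(y+y^{-1})+4\re(\mu^2)$. The Fourier transform of $\phi U_0$ is $O((1+|T-|t||)^{-10})$, so \eqref{eq:Lbound} and Weyl's bound give $\int\phi\,U_0U_1\,dr\ll T^{-1/12+\eps}$.

Finally, $\int\phi\,U_1^2\,dr$ is given by \eqref{eq:Jdef} with $\kappa$ omitted and $t$ running over $\mr$. The range $|\nu|>T^\eps$ is negligible. Since $2|\cL(t)\cL(t+\nu)|\le\cL(t)^2+\cL(t+\nu)^2$, inserting $\kappa$ costs $O(\int_{T-V}^\infty\cL(t)^2dt)$ for some $V\asymp T^{7/8}$. By \eqref{eq:Lbound} the part with $t>T+V$ is negligible. By Cauchy's inequality and \eqref{eq:HB}, the rest is
\[
\ll T^{-\frac12+\eps}\Big(\int_{2T-V}^{2T+V}|\zeta(\tfrac12+i\tau)|^4d\tau\Big)^{\frac12}\Big(\int_{-V}^{V}\frac{|\zeta(\frac12+i\tau)|^4}{1+|\tau|}d\tau\Big)^{\frac12}\ll T^{-\frac1{16}+\eps}.\qedhere
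\]
\end{proof}

\subsection{The approximate functional equation}
Let $W(x)=\frac1{2\pi i}\int_{(2)}x^{-s}e^{s^2}\frac{ds}s$. Shifting the contour shows that $x^jW^{(j)}(x)\ll_{j,A}(1+x)^{-A}$. For positive integers $a,b,c,d$, define
\begin{equation}\label{eq:Kdef}
K(a,b,c,d)=\frac{(bd/ac)^{iT}}{\sqrt{abcd}}\intR\Big(\frac{bc}{ad}\Big)^{iT\tanh\rho}\phi\Big(\rho-\log\frac bd\Big)W\Big(\frac{2\pi\sqrt{abcd}\cosh\rho}{T}\Big)\frac{\kappa(\rho)\,d\rho}{\cosh\rho}.
\end{equation}

\begin{myprop}\label{prop:AFE}
We have
\[
J=\frac{4}{|\zeta(1+2iT)|^2}\re\sum_{a,b,c,d\ge1}K(a,b,c,d)+O(T^{-5/24+\eps}).
\]
\end{myprop}

\begin{proof}
Suppose that $\kappa(\rho)\ne0$ and $|\nu|\le T^\eps$. The numbers
\[
\tau_1=T+t,\qquad\tau_2=-T-t-\nu,\qquad\tau_3=T-t,\qquad\tau_4=-T+t+\nu
\]
satisfy $T^{7/8}\ll|\tau_j|\ll T$. Let $\vartheta(\tau)$ be the continuous argument of $\pi^{-s/2}\Gamma(s/2)$ at $s=1/2+i\tau$, with $\vartheta(0)=0$. It is odd, and $\vartheta'(\tau)=\frac12\log\frac{|\tau|}{2\pi}+O(|\tau|^{-1})$. Set
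\[
H(s)=Y^s\prod_{j=1}^4e^{i\vartheta(\tau_j)}\zeta\Big(\frac{1+s}2+i\tau_j\Big),\qquad Y=\frac{\sqrt{T^2-t^2}}{2\pi}=\frac{T}{2\pi\cosh\rho}.
\]
With $\mathcal E=T^{-7/8+\eps}$, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
\cL(t)\cL(t+\nu)=\frac{4\pi H(0)(1+O(\mathcal E))}{|\zeta(1+2iT)|^2\sqrt{T^2-t^2}},\qquad\sum_{j=1}^4\vartheta(\tau_j)=-\nu\rho+O(\mathcal E),
\end{equation}
because $\rho=\frac12\log\frac{T+t}{T-t}$. For $\re s=\eps$ and $|\im s|\le T^\eps$, the functional equation reads
\[
\zeta\Big(\frac{1-s}2+i\tau_j\Big)=e^{-2i\vartheta(\tau_j)}\Big(\frac{|\tau_j|}{2\pi}\Big)^{s/2}\zeta\Big(\frac{1+s}2-i\tau_j\Big)(1+O(\mathcal E)),
\]
whence $H(-s)=\overline{H(\overline s)}(1+O(\mathcal E))$. For these $s$, and for $s=0$, Weyl's bound gives $\mathcal EH(s)\ll T^{-5/24+\eps}$. Therefore, by Cauchy's theorem,
\[
H(0)=\frac1{2\pi i}\int_{(\eps)}\big(H(s)+H(-s)\big)e^{s^2}\frac{ds}s=2\re\frac1{2\pi i}\int_{(\eps)}H(s)e^{s^2}\frac{ds}s+O(T^{-5/24+\eps}).
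\]
With the same error we may replace $\sum_j\vartheta(\tau_j)$ by $-\nu\rho$. Only the segment $|\im s|\le T^\eps$ matters, and it can be moved to $\re s=2$ without meeting a pole. Expanding the four zeta functions as sums over $a,b,c,d$ respectively, we get
\[
H(0)=2\re\sum_{a,b,c,d}\frac{(bd/ac)^{iT}}{\sqrt{abcd}}\Big(\frac{bc}{ad}\Big)^{it}\Big(\frac{b}{de^{\rho}}\Big)^{i\nu}W\Big(\frac{\sqrt{abcd}}Y\Big)+O(T^{-5/24+\eps}).
\]
Insert this and \eqref{eq:Stirling} into \eqref{eq:Jdef}, and use \eqref{eq:rho}. The range $|\nu|>T^\eps$ may be removed and then restored at negligible cost, and the $\nu$-integral equals $2\pi\phi(\rho-\log\frac bd)$.
\end{proof}

\subsection{The main term}
\begin{myprop}\label{prop:diag}
We have
\[
\frac1{|\zeta(1+2iT)|^2}\sum_{ad=bc}K(a,b,c,d)=\int_0^\infty\Big(\frac3\pi\big(C_T-\log f(y)\big)-y-y^{-1}\Big)\psi(y)\frac{dy}y+O(T^{-1/16+\eps}).
\]
\end{myprop}

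\begin{proof}
The solutions of $ad=bc$ are $(a,c)=g(k,m)$, $(b,d)=l(k,m)$ with $\gcd(k,m)=1$. Substitute $\rho=\log(ky/m)$. Then $2km\cosh\rho=k^2y+m^2y^{-1}=Q$, say, and
\[
K(a,b,c,d)=\frac{(l/g)^{2iT}}{gl}\int_0^\infty\frac2Q\,W\Big(\frac{\pi glQ}T\Big)\kappa\Big(\log\frac{ky}m\Big)\psi(y)\frac{dy}y.
\]
The factor $\kappa$ equals $1$ unless $k/m$ or $m/k$ is $O(T^{-1/16})$. Since $Q\asymp k^2+m^2$, deleting it changes the sum by
\[
\ll T^\eps\sum_{m\le T}\ \sum_{1\le k\ll mT^{-1/16}}m^{-2}\ll T^{-1/16+\eps}.
\]
By \eqref{eq:Edef}, the sum then becomes the integral against $\psi(y)\frac{dy}y$ of
\[
\frac1{2\pi i}\int_{(2)}\zeta(1+s+2iT)\zeta(1+s-2iT)\big(E(iy,1+s)-y^{1+s}-y^{-1-s}\big)\Big(\frac T\pi\Big)^se^{s^2}\frac{ds}s.
\]
Move the contour to $\re s=-1/2$, where the integral is $O(T^{-1/6+\eps})$ by Weyl's bound. The residues at $s=\pm2iT$ are negligible. By \eqref{eq:Kronecker}, the residue at $s=0$ is
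\[
|\zeta(1+2iT)|^2\Big(\frac3\pi\big(C_T-\log f(y)\big)-y-y^{-1}\Big).\qedhere
\]
\end{proof}

\subsection{The off-diagonal terms}
\begin{myprop}\label{prop:off}
We have $\sum_{ad\ne bc}K(a,b,c,d)\ll T^{-1/16+\eps}$.
\end{myprop}

\begin{proof}
Let $K_j$ denote \eqref{eq:Kdef} with $\omega(\rho-j)$ in place of $\kappa(\rho)$. The substitution $\rho\to-\rho$ shows that $K_{-j}(a,b,c,d)=K_j(c,d,a,b)$. It is therefore enough to treat one $j$ with $\lambda:=e^j\in[T^{-1/16},1]$. On the support of the integrand,
\[
b/d\asymp\lambda,\qquad\cosh\rho\asymp\lambda^{-1},\qquad1+\tanh\rho\asymp\lambda^2,\qquad\tanh'\rho\asymp\lambda^2,
\]
and the higher derivatives of $\tanh$ are $O(\lambda^2)$. Repeated integration by parts gives
\[
K_j(a,b,c,d)\ll_A\Big(1+\frac{\sqrt{abcd}}{\lambda T}\Big)^{-A}\Big(1+\lambda^2T\Big|\log\frac{bc}{ad}\Big|\Big)^{-A}.
\]
Fix a small $\delta>0$ and put $h=bc-ad$. The terms in which either bracket exceeds $T^{\delta/2}$ have a negligible sum. As $\lambda^2T\ge T^{7/8}$, the others satisfy $ad\asymp bc\asymp\lambda cd$, and hence $cd\ll T^{1+\delta/2}$ and $h\ll cd\,T^{\delta/2-1}/\lambda$. So after a smooth dyadic partition of unity to $cd\asymp X$, we need only keep those pairs $(X,h)$ with
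\begin{equation}\label{eq:ranges}
X\le T^{1+\delta},\qquad1\le|h|\le XT^{\delta-1}/\lambda.
\end{equation}

Put $x=b/d$ and $n=cd$, so that $bc=xn$ and $ad=xn-h$. Since $\frac{bd}{ac}=(\frac dc)^2\frac{bc}{ad}$, we have $K_j=(d/c)^{2iT}G_h(x,n)$, where, with $w=\sqrt{xn(xn-h)}$,
\[
G_h(x,n)=\intR\Big(1-\frac h{xn}\Big)^{-iT(1+\tanh\rho)}\phi(\rho-\log x)\,W\Big(\frac{2\pi w\cosh\rho}T\Big)\frac{\omega(\rho-j)}{w\cosh\rho}\,d\rho.
\]
For $x\asymp\lambda$ and $n\asymp X$, \eqref{eq:ranges} gives $h/(xn)\ll T^{\delta-1}\lambda^{-2}=o(1)$. Thus $w\cosh\rho\asymp X$, and the phase of the first factor is $O(T^\delta)$, as are its derivatives with respect to $\log x$ and $\log n$. It follows that
\[
(x\partial_x)^k(n\partial_n)^lG_h(x,n)\ll T^{3\delta}X^{-1}\qquad(k+l\le3).
\]
By Theorem \ref{thm:det} below, each pair $(X,h)$ contributes $O(\lambda T^{15/16+5\delta}X^{-1})$. Summing over \eqref{eq:ranges} gives $O(T^{-1/16+6\delta}\log T)$, and $\delta$ is arbitrary.
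\end{proof}

\subsection{Comparison with Young's formula}\label{sec:compare}
In \cite[Theorem 6.1]{Young} the main term is expressed through the inner product of $|E|^2$ with the incomplete Eisenstein series $E(z,y\psi(y))$. This is evaluated as in \cite{LS}. Unfolding, \eqref{eq:Fourier}, and Ramanujan's formula for $\sum\tau_{iT}(n)^2n^{-s}$ show that the inner product equals
\[
\int_0^\infty\Big(c_0(y)^2+\frac1{2\pi i}\int_{(1)}\frac{\Lambda(1+s)^2\Lambda(1+s+2iT)\Lambda(1+s-2iT)}{\Lambda(2+2s)|\Lambda(1+2iT)|^2}y^{-s}ds\Big)\psi(y)\frac{dy}y.
\]
Integrate over $y$ first and move the contour to $\re s=-1/2$. The new integral is $O(T^{-1/6+\eps})$, the poles at $\pm2iT$ are negligible, and the pole at $0$ contributes the density $\frac6\pi(C_T-\log y)+O(T^{-1})$. When $\psi(y)=\psi(1/y)$, as is assumed in the calculation in \cite{Young}, the inner product is therefore $\int_0^\infty(\frac6\pi C_T+y+y^{-1})\psi(y)\frac{dy}y+O(T^{-1/6+\eps})$. So \eqref{eq:precise} is equivalent to
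\begin{multline}
I=2\big\langle|E(z,\tfrac12+iT)|^2,E(z,y\psi(y))\big\rangle\\
+4\int_0^\infty\Big(\re(\mu^2)-y-y^{-1}-\frac3\pi\log f(y)\Big)\psi(y)\frac{dy}y+O(T^{-1/16+\eps}).
\end{multline}
The second term is Young's $a+b(T)+c$, with one correction. The 2013 version of \cite{Young} has $y^{1/2}|\eta|^2$ in place of our $f$. The identity used there to compute $c$, namely $2\sum_{n\ge1}\sigma_{-1}(n)e^{-2\pi ny}=-\frac\pi6y+\frac12\log y-\frac12\log f$, holds for $f=y\,\eta(iy)^4$.

\section{A twisted determinant sum}\label{sec:det}
\begin{mytheo}\label{thm:det}
Fix $0<\delta\le1/100$. Let $T^{-1/16}\le\lambda\le1$, and suppose that $X$ and the integer $h$ satisfy \eqref{eq:ranges}. Let $F(x,n)$ be a smooth function on $\mr^+\times\mr^+$, supported on $x\asymp\lambda$, $n\asymp X$, such that $(x\partial_x)^k(n\partial_n)^lF\ll1$ for $k+l\le3$. Then
\begin{equation}\label{eq:det}
\sum_{\substack{a,b,c,d\ge1\\ bc-ad=h}}(d/c)^{2iT}F(b/d,cd)\ll_\delta\lambda T^{15/16+2\delta}.
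\end{equation}
\end{mytheo}

Since $bc\ll\lambda X$, the divisor bound shows that the sum has $O(\lambda XT^\eps)$ terms, so the saving is about $T^{1/16}$ when $X\approx T$. We note that the hypotheses imply
\begin{equation}\label{eq:sizes}
X\ge T^{15/16-\delta},\qquad|h|\le T^{1/16+2\delta},\qquad T^{-\delta}\le\frac{T|h|}X\le\frac{T^\delta}\lambda.
\end{equation}

\subsection{The Farey dissection}
Let $M=T^{7/32}$, and call a reduced fraction $k/m$ a \emph{Farey point} if $1\le m\le M$. Consecutive Farey points $k/m<k'/m'$ satisfy $k'm-km'=1$ and $m+m'>M$, so the interval between them has length $O(1/M)=o(\lambda)$. We consider only those intervals which meet the range $x\asymp\lambda$ supporting $F$. Their endpoints are $\asymp\lambda$, and so for any $M'$
\begin{equation}\label{eq:count}
\#\{\text{endpoints with denominator at most }M'\}\ll\lambda M'^2.
\end{equation}

In each term of \eqref{eq:det}, $b/d-a/c=h/(cd)\ll T^{-15/16+\delta}$. This is less than $M^{-2}$, so at most one of the two fractions is a Farey point. No Farey point lies strictly between them. Indeed, that would give $\frac{|h|}{cd}\ge\frac1{Mc}+\frac1{Md}$, and so $X^{1/2}\ll c+d\le|h|M$, contrary to \eqref{eq:sizes}. Hence either exactly one of $a/c$, $b/d$ is a Farey point, or both lie in the interior of the same Farey interval.

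Suppose that $a/c$ is the Farey point $k/m$. Then $(a,c)=g(k,m)$ with $g\mid h$, so by \eqref{eq:count} there are $O(\lambda M^2T^\eps)$ choices of $(a,c)$. For each of them, $d=d_0+jm$ runs over an arithmetic progression and determines $b$. On the range $d\asymp X/c$, the weight $F(\frac ac+\frac h{cd},cd)$ has bounded variation, and $j$ lies in an interval of length $O(Z)$, where $1\le Z=X/(cm)\le X$. The second derivative of $2T\log(d_0+jm)$ has size $T/Z^2$. By \eqref{eq:vdCsum} and partial summation, the sum over $j$ is $\ll T^{1/2}+ZT^{-1/2}\ll T^{1/2+\delta}$. If $b/d$ is a Farey point, we fix $(b,d)$ and sum over $c$ in the same way. Altogether these terms contribute
\[
\ll\lambda M^2T^{1/2+\delta+\eps}=\lambda T^{15/16+\delta+\eps}.
\]

\subsection{Separation of variables}
Now suppose that $a/c$ and $b/d$ lie in the open Farey interval $(k/m,k'/m')$. We may replace $F(b/d,cd)$ by $F(k/m,cd)$. Each term changes by $O(1/(\lambda M))$, so the total error is $O(XT^\eps/M)=O(T^{25/32+\delta+\eps})$. This is acceptable because $\lambda T^{15/16}\ge T^{7/8}$.

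The vectors $(k,m)$ and $(k',m')$ form a basis of $\mz^2$. The terms belonging to this interval are therefore parametrized by
\[
(b,d)=p(k,m)+p'(k',m'),\qquad(a,c)=q(k,m)+q'(k',m'),
\]
where $\sigma=(p,p',q,q')$ runs over all quadruples of positive integers with $p'q-pq'=h$. This set does not depend on the interval. Define
\[
B_\sigma=pq'+p'q,\qquad R_\sigma(u)=pq\,e^u+B_\sigma+p'q'e^{-u},\qquad\ell_\sigma(u)=\log\frac{pe^u+p'}{qe^u+q'}.
\]
Then $\log(d/c)=\ell_\sigma(u)$ and $cd=mm'R_\sigma(u)$ at the point $u=\log(m/m')$. By direct calculation,
\begin{equation}\label{eq:ODE}
\ell_\sigma'=-h/R_\sigma,\qquad(R_\sigma')^2=R_\sigma^2-2B_\sigma R_\sigma+h^2,\qquad B_\sigma,\ |R_\sigma'|,\ |R_\sigma''|\le R_\sigma.
\end{equation}

Sort the Farey intervals into $O(\log T)$ blocks $M_1\le m<2M_1$, $M_2\le m'<2M_2$, and fix one block. Put
\[
L=M_1M_2,\qquad N=X/L,\qquad\Omega=T|h|/N,\qquad\mathcal I=\{u:|u-\log(M_1/M_2)|\le2\}.
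\]
We have $\max(M_1,M_2)\asymp M$, so $M\ll L\le M^2$, and \eqref{eq:sizes} gives
\begin{equation}\label{eq:Omega}
1\le LT^{-\delta}\le\Omega\le LT^\delta/\lambda\le T^{1/2+\delta},\qquad N\ge T^{1/2-\delta}.
\end{equation}
Let $\mathcal U\subset\mathcal I$ be the set of values of $\log(m/m')$ in the block. Each value comes from $O(1)$ intervals, since it determines $m$, $m'$, and $k$ modulo $m$. Distinct values differ by at least $1/(4L)$, because their difference is the logarithm of a ratio of distinct positive integers below $4L$. Applying \eqref{eq:count} to the smaller denominator, we get
\begin{equation}\label{eq:Ucount}
|\mathcal U|\ll\lambda\min(M_1,M_2)^2\ll\lambda L^2/M^2.
\end{equation}
Let $\mathcal S$ be the set of $\sigma$ that give a nonzero term for some interval in the block. Since $|R_\sigma'|\le R_\sigma$, we have $R_\sigma\asymp N$ throughout $\mathcal I$ for every $\sigma\in\mathcal S$.

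By Mellin inversion, $F(x,n)=\int\widetilde F(x,\nu)n^{i\nu}d\nu$ with $\widetilde F(x,\nu)\ll(1+|\nu|)^{-3}$. Hence the block contributes
\begin{equation}\label{eq:block}
\ll\intR\sum_{u\in\mathcal U}|\Phi_\nu(u)|\frac{d\nu}{(1+|\nu|)^3},\qquad\text{where}\quad\Phi_\nu(u)=\sum_{\sigma\in\mathcal S}R_\sigma(u)^{i\nu}e^{2iT\ell_\sigma(u)}.
\end{equation}

\subsection{A mean value estimate}
\begin{mylemma}\label{lem:meansquare}
Let $P\ge1$, and let $A_\sigma\in C^1(\mathcal I)$ satisfy $A_\sigma\ll1$ and $A_\sigma'\ll P$. Then
\[
\int_{\mathcal I}\Big|\sum_{\sigma\in\mathcal S}A_\sigma(u)e^{2iT\ell_\sigma(u)}\Big|^2du\ll PT^\eps N^2\Omega^{-1/2}.
\]
\end{mylemma}

\begin{proof}
Take $\sigma_1,\sigma_2\in\mathcal S$, and abbreviate $R_{\sigma_j}$ to $R_j$, and so on. Let $\Delta=R_1-R_2$. Subtracting the two instances of the middle equation in \eqref{eq:ODE} gives
\[
2(B_1-B_2)R_1=\Delta\,(R_1+R_2-2B_2)-\Delta'\,(R_1'+R_2').
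\]
Both brackets on the right are $O(N)$, and $R_1\gg N$, so $|B_1-B_2|\ll|\Delta|+|\Delta'|$ on $\mathcal I$. The phase $\xi=2T(\ell_1-\ell_2)$ satisfies $\Delta=\xi'R_1R_2/(2Th)$, so $|\Delta|+|\Delta'|\ll(N/\Omega)(|\xi'|+|\xi''|)$. Thus
\[
|\xi'|+|\xi''|\gg D:=\Omega|B_1-B_2|/N\qquad\text{on }\mathcal I.
\]
Now $\xi'$ and $\xi''$ are rational functions of $e^u$ of bounded degree. We can therefore split $\mathcal I$ into $O(1)$ intervals, on each of which $\xi'$ is monotone and one of $|\xi'|$, $|\xi''|$ is $\gg D$ throughout. By \eqref{eq:vdCint}, partial integration, and the trivial bound,
\[
\int_{\mathcal I}A_1\overline{A_2}\,e^{i\xi}du\ll P(1+D)^{-1/2}.
\]
Each $B_\sigma$ is a positive integer of size $O(N)$. It determines $\sigma$ up to $O(T^\eps)$ choices, since $2p'q=B_\sigma+h$ and $2pq'=B_\sigma-h$. Summing over $\sigma_1,\sigma_2$, we obtain the bound
\[
PT^\eps N\Big(1+\sum_{1\le j\ll N}\Big(\frac N{\Omega j}\Big)^{1/2}\Big)\ll PT^\eps(N+N^2\Omega^{-1/2}).
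\]
The second term dominates, by \eqref{eq:Omega}.
\end{proof}

\subsection{Completion of the proof}
Let $P=1+|\nu|$. Differentiating $\Phi_\nu$ multiplies its terms by $i(\nu R_\sigma'-2Th)/R_\sigma$. So by \eqref{eq:ODE}, Lemma \ref{lem:meansquare} applies both to $\Phi_\nu$ and to $\Phi_\nu'/(P\Omega)$. From \eqref{eq:Gallagher} and \eqref{eq:Omega} we deduce
\[
\sum_{u\in\mathcal U}|\Phi_\nu(u)|^2\ll P^2T^\eps(L+\Omega)N^2\Omega^{-1/2}\ll P^2T^{\delta/2+\eps}N^2(L/\lambda)^{1/2}.
\]
Cauchy's inequality and \eqref{eq:Ucount}, together with $NL=X$ and $L\le M^2$, now give
\[
\sum_{u\in\mathcal U}|\Phi_\nu(u)|\ll PT^{\delta/4+\eps}\,\frac{\lambda^{1/2}L}M\,N\Big(\frac L\lambda\Big)^{1/4}\le PT^{\delta/4+\eps}\lambda^{1/4}XM^{-1/2}.
\]
Here $\lambda^{1/4}\le\lambda T^{3/64}$, $X\le T^{1+\delta}$, and $M^{-1/2}=T^{-7/64}$. Hence \eqref{eq:block} is $O(\lambda T^{15/16+5\delta/4+\eps})$. Summing over the blocks proves Theorem \ref{thm:det}, and with it Theorems \ref{thm:precise} and \ref{thm:main}.

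\end{document}
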